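# The BFACF algorithm: a dynamic critical exponent larger than $4\nu$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The BFACF algorithm samples lattice walks with fixed endpoints and variable length. Caracciolo, Pelissetto and Sokal conjectured in 1991 that its dynamic critical exponent is $4\nu$, which equals $2$ for diffusive walks. We disprove this for self-avoiding walks in dimensions $d\ge5$ and for ordinary walks in dimensions $d\ge2$. The exponent is at least the Brownian intersection exponent $(59+5\sqrt{97})/48=2.2551\ldots$, and it is at least $3-o(1)$ as $d\to\infty$. These bounds hold for every reversible local algorithm. They cover the customary ensemble when $d\le8$, and every dimension once long walks are given enough weight. For ordinary walks we also prove that the BFACF exponent is at most $3$, so it tends to $3$ with the dimension.

## 1. Introduction

Markov chains that deform a lattice path locally are used in polymer physics, in the study of random knots, and in lattice field theory [14, 17]. For paths of variable length, the standard chain is the BFACF algorithm of Berg and Foerster [2] and Aragão de Carvalho, Caracciolo and Fröhlich [1]. It slows down near the critical point, at a rate measured by a dynamic critical exponent.

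This paper shows that the value conjectured for this exponent in [5] is too small above the upper critical dimension. The proofs relate the algorithm to potential theory, to planar Brownian intersection exponents, and to the nearly deterministic geometry of Brownian motion in high dimensions.

### 1.1. The $4\nu$ conjecture

We treat two models together: self-avoiding walks on $\mathbb Z^d$ with $d\ge5$, and ordinary nearest-neighbor walks with $d\ge2$. Let $c_k$ be the number of $k$-step walks from the origin, let $c_k(y)$ count those that end at $y$, and let $\beta_c=\lim c_k^{-1/k}$.

Let $\Omega$ be the set of walks from $0$ to its neighbor $e_1$, and write $N(\omega)$ for the length of $\omega$. For fixed $\kappa\in\mathbb R$ and large $n$, consider the probability measure
$$\pi(\omega)=Z^{-1}N(\omega)^\kappa\beta^{N(\omega)},\qquad \beta=\beta_ce^{-1/n}.$$
The customary choice is $\kappa=1$. In both models the correlation length $\xi$ is of order $n^{\nu}$ with $\nu=\frac12$ [10].

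View a walk as a word whose letters are unit vectors, and write $\bar u=-u$. The *BFACF moves* are the substitutions
$$uv\leftrightarrow vu,\qquad u\leftrightarrow v\,u\,\bar v,\qquad\text{where }u\perp v.$$
The algorithm proposes a move at a uniformly chosen place and rejects it if it leaves $\Omega$. The acceptance probabilities make $\pi$ reversible. We use only reversibility and the fact that, for $\omega\ne\omega'$ and uniformly in $n$,
$$P(\omega,\omega')\asymp N(\omega)^{-1}\,\#\{\text{moves that turn }\omega\text{ into }\omega'\}.\tag{1.1}$$

For the stationary chain $(X_t)$, the *integrated autocorrelation time of the length* is $\tau=\frac12\sum_{t\in\mathbb Z}\operatorname{Corr}(N(X_0),N(X_t))$, understood as an Abel sum. Define
$$p^-=\liminf_{n\to\infty}\frac{\log\tau}{\log n},\qquad p^+=\limsup_{n\to\infty}\frac{\log\tau}{\log n}.$$

**Conjecture 1.1** (Caracciolo, Pelissetto and Sokal, 1991 [5]). *For the BFACF algorithm, $\tau$ scales as $\xi^4$. Thus $p^-=p^+=4\nu$.*

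#### Motivation for the method

A surface spanning the walk has area about $\xi^2$, and one move changes this area by a bounded amount. This suggests a relaxation time of $\xi^4\asymp n^2$. Treating the length or the diameter as a diffusing quantity gives $n^2$ again.

However, the length is correlated with every reasonable measure of spatial size, and some measures of size respond much less to local moves than the diameter does. One of them is the logarithmic capacity of a planar projection. A move changes its logarithm by at most about the square of the probability that a Brownian particle escapes from the place of the move without hitting the walk. The mean squared change is therefore controlled by the probability that four Brownian particles avoid the two strands that leave this place. In high dimensions we use a Riesz energy instead, whose equilibrium measure is spread almost evenly along the walk.

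### 1.2. Main results: lower and upper bounds on the exponent

**Definition 1.2.** Fix an integer $r\ge1$. Let $\mathcal N_i(\omega)$ be the set of walks in $\Omega$ obtained from $\omega$ by replacing a subwalk of at most $r$ steps, starting at time $i$, by another of at most $r$ steps. A family of $\pi$-reversible chains, indexed by $n$, is *local* if for some $r$ that does not depend on $n$,
$$P(\omega,\omega')\le rN(\omega)^{-1}\,\#\{i:\omega'\in\mathcal N_i(\omega)\},\qquad\omega'\ne\omega .$$

The BFACF algorithm is local. The first two theorems apply to both models.

**Theorem 1.3.** *If $\kappa\ge d/2-3$, then every local family satisfies*
$$p^-\ge\zeta:=\frac{59+5\sqrt{97}}{48}=2.2551\ldots$$
*In particular, Conjecture 1.1 is false.*

**Theorem 1.4.** *For every $\varepsilon>0$ there is $d_0$ such that, if $d\ge d_0$ and $\kappa\ge d/2-3$, then every local family satisfies $p^-\ge3-\varepsilon$.*

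**Theorem 1.5.** *For the BFACF algorithm on ordinary walks, with any $d\ge2$ and any $\kappa$, we have $\tau\le Cn^3$. Hence, for $\kappa\ge d/2-3$, both $p^-$ and $p^+$ lie in $[\zeta,3]$ and tend to $3$ as $d\to\infty$.*

The condition on $\kappa$ includes $\kappa=1$ for $d\le8$. When it fails, the variance of $N$ stays bounded as $n\to\infty$, by Lemma 2.4 below. We prove nothing about self-avoiding walks in dimensions $2$, $3$ and $4$.

### 1.3. Related literature

Caracciolo and Sokal [6] argued that local algorithms that conserve length have exponent about $2+2\nu$. For BFACF in the plane they measured $3.0\pm0.4$ for self-avoiding walks and $2.2\pm0.5$ for non-reversing walks. Conjecture 1.1 rests on a heuristic argument and on simulations in dimensions $2$, $3$ and $4$ [5]. By Theorem 1.5, the BFACF exponent of ordinary walks approaches $2+2\nu$ in high dimensions.

Sokal and Thomas [18] used the spanning area as a test function to show that BFACF has no spectral gap. Variational bounds on its autocorrelation times appear in [4], and [14, Chapter 9] gives an account. We use the same variational principle with different test functions. We know of no earlier lower bound on $\tau$ with exponent above $2$ in our setting.

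The estimates of Section 2 rest on the lace expansion results of Hara and Slade [10] and Hara [9]. The value of $\zeta$ is due to Lawler, Schramm and Werner [12]. Transferring such exponents to walks one scale at a time is an idea of Burdzy and Lawler [3]. The growth step in Section 6 is in the spirit of Rémy's algorithm [16].

### 1.4. Structure of this paper

Section 2 collects estimates on long walks. Section 3 reduces lower bounds on $\tau$ to finding a measure of size that is insensitive to local moves. Theorems 1.3, 1.4 and 1.5 are proved in Sections 4, 5 and 6. Section 7 lists open problems.

## 2. Preliminaries on long walks and loops

Let $\eta$ be a uniform $k$-step walk from the origin, with law $\mathbf P_k$. Let $B$ be Brownian motion in $\mathbb R^d$, normalized by $\mathbf E|B_1|^2=1$. Put $G(y)=\sum_kc_k(y)\beta_c^k$. Constants may depend on $d$ and on other fixed parameters unless we say otherwise. *Projection* means projection onto the first two coordinates.

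**Proposition 2.1** ([10] for (i), [7] for (ii), [9] for (iii); classical for ordinary walks).

(i) *We have $c_k\beta_c^k\ge1$ and $c_k\beta_c^k\to A_d<\infty$. Under $\mathbf P_k$, the interpolated path $(k^{-1/2}\eta_{kt})_{t\in[0,1]}$ converges in law to $\sigma_dB$ in the uniform topology, where $\sigma_d>0$.*

(ii) *As $d\to\infty$, $A_d\to1$ and $\sigma_d\to1$.*

(iii) *If $d\ge5$, then $G(y)\asymp(1+|y|)^{2-d}$. Consequently $G^{*q}(y)\le C(1+|y|)^{2q-d}$ when $2q<d$.*

Cut $\eta$ at deterministic times into *blocks* of lengths $k_1,k_2,\dots$, each translated to start at $0$. Since $1/c_k\le\beta_c^k$,
$$\text{law of the blocks under }\mathbf P_k\ \le\ \prod_j\big(c_{k_j}\beta_c^{k_j}\big)\cdot\bigotimes_j\mathbf P_{k_j}.\tag{2.1}$$
The factors $c_{k_j}\beta_c^{k_j}$ are bounded by some $C_0=C_0(d)$. For blocks longer than a threshold depending on $d$, they are at most the absolute constant $A:=2\sup_dA_d$.

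**Lemma 2.2.** (i) *For every $q\ge1$, the sequence $\mathbf E_k[(\operatorname{diam}\eta/\sqrt k)^q]$ converges as $k\to\infty$, and its limit is bounded uniformly in $d$.*

(ii) *For $\delta\in(0,\frac12)$, the $\mathbf P_k$-probability that the projection of $\eta$ has diameter at most $k^{1/2-\delta}$ is at most $Ce^{-ck^{2\delta}}$.*

*Proof.* (i) By tightness, $u(\lambda):=\sup_k\mathbf P_k(\operatorname{diam}\eta>\lambda\sqrt k)\to0$ as $\lambda\to\infty$. Fix $k_0$, and let $Y<\infty$ be the supremum of $\lambda^q\mathbf P_k(\operatorname{diam}\eta>\lambda\sqrt k)$ over $\lambda>0$ and $k\le k_0$.

For $5\le k\le k_0$, cut $\eta$ into two blocks of length at most $0.6k$. If $\operatorname{diam}\eta>\lambda\sqrt k$, then either one block has diameter above $0.9\lambda\sqrt k$, or both have diameter above $0.1\lambda\sqrt k$. As $0.9/\sqrt{0.6}>1.16$, (2.1) gives
$$\lambda^q\,\mathbf P_k(\operatorname{diam}\eta>\lambda\sqrt k)\le C_0^2\big(2\cdot1.16^{-q}+10^qu(\lambda/10)\big)Y.$$
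For large $q$ and $\lambda\ge\lambda_0(q)\ge2$, this is at most $Y/2$. Hence $Y\le\lambda_0^q$, whatever $k_0$ is. So all moments are bounded, and they converge to those of $\sigma_d\operatorname{diam}B[0,1]$. These are bounded in $d$ by Doob's inequality.

(ii) By Proposition 2.1(i), there is $b$ such that, for large $k$, a uniform walk of length $\lceil bk^{1-2\delta}\rceil$ has projected diameter at most $k^{1/2-\delta}$ with probability at most $1/(2C_0)$. Cut $\eta$ into such blocks and apply (2.1). ∎

Given an integer $M\ge2$ and $\lambda\ge1$, call $j\ge0$ *wild* for $\eta$ if $\operatorname{diam}\eta[0,M^{2j}]>\lambda M^j$.

**Lemma 2.3.** *Let $J=\lfloor\log m/(2\log M)\rfloor$, $q\ge1$ and $q'\ge2q+2$. Then*
$$\mathbf P_m(\text{at least }u\text{ of the }j\le J\text{ are wild})\le CM^{-qu}\big(A+C_{q'}M^q\lambda^{-q'}\big)^J.$$
*Here $C_{q'}$ depends only on $q'$, and $C$ does not depend on $m$ or $u$.*

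*Proof.* Cut at the times $M^{2i}$, $0\le i\le J$. Let $M^i\Delta_i$ be the diameter of the block that ends at $M^{2i}$. Since $\sum_{l\ge0}M^{-l/2}<4$, a wild $j$ requires $\Delta_i>\frac\lambda4M^{(j-i)/2}$ for some $i\le j$. The number of wild $j$ is therefore at most $\sum_iV_i$, where $V_i=\#\{l\ge0:\Delta_i>\frac\lambda4M^{l/2}\}$. For a uniform block,
$$\mathbf E M^{qV_i}\le1+(4/\lambda)^{q'}\,\mathbf E\Delta_i^{q'}\sum_{l\ge0}M^{q(l+1)-q'l/2}.$$
The sum is at most $2M^q$. By Lemma 2.2(i), $\mathbf E\Delta_i^{q'}$ is bounded in terms of $q'$ alone for all large $i$. Now apply (2.1) and Markov's inequality. ∎

**Lemma 2.4.** *As $m\to\infty$:*

(i) $\displaystyle\sup_y\sum_{m\le k\le6m}c_k(y)\beta_c^k\le m^{1-d/2+o(1)}$;

(ii) $\displaystyle\sum_{m^{1-\delta}\le k\le m^{1+\delta}}k\,c_k(e_1)\beta_c^k\ge c\,m^{2-d/2}$ *for each fixed $\delta\in(0,1)$.*

*Proof.* For ordinary walks, both parts follow from the local limit theorem. Consider self-avoiding walks.

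(i) Let $G_m(y)=\sum_{k\le6m}c_k(y)\beta_c^k$. A walk of length at least $m$ can be cut into $d$ pieces in at least $cm^{d-1}$ ways. By Young's inequality, the sum in (i) is at most
$$Cm^{1-d}G_m^{*d}(y)\le Cm^{1-d}\|G_m\|_{d/(d-1)}^d.$$
Let $R=m^{1/2+\delta}$. By Lemma 2.2(i), $\sum_{|y|>R}G_m(y)\to0$. Proposition 2.1(iii) then gives $\|G_m\|_{d/(d-1)}\le CR$. Since $\delta>0$ is arbitrary, (i) follows.

(ii) Give a $k$-step walk weight $\beta_c^k$. Let $a=Le_1$ and $\sqrt m\le|y|\le2\sqrt m$. Pairs of walks from $0$ to $y$ and from $a$ to $y+a$ have total weight $G(y)^2\ge c|y|^{4-2d}$. For $m\ge 16L^2$, the intersecting pairs have weight at most
$$\sum_uG(u)G(u-a)G(y-u)G(y+a-u)\le CL^{4-d}|y|^{4-2d},$$
as one sees by separating $|u|\le|y|/2$ from $|u|>|y|/2$. Fix $L$ so large that the disjoint pairs have weight at least $c|y|^{4-2d}$.

Let $Q=[-L,L]^d\cap\mathbb Z^d$. From each walk of a disjoint pair, keep the part that ends at its first visit to $y+Q$ and begins at its last earlier visit to $Q$. Since $G$ is bounded, the set of trimmed pairs still has weight at least $c|y|^{4-2d}$.

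Join the two ends by a path in $y+Q$. Join $\{0,e_1\}$ to the two starting points by disjoint paths in $Q$, which exist because $Q$ is $2$-connected. This adds boundedly many steps and gives a walk $\omega\in\Omega$ that visits $y+Q$. The pair $(\omega,y)$ determines the trimmed pair up to order, and each $\omega$ arises from at most $|Q|(N+1)$ points $y$. Summing over $y$ gives
$$\sum_{\omega\in\Omega:\ \operatorname{diam}\omega\ge\sqrt m/2}N\beta_c^N\ge c\,m^{2-d/2}.$$
Lengths above $m^{1+\delta}$ contribute $o(m^{2-d/2})$, by (i) and $d>4$. So do lengths below $m^{1-\delta}$, by Lemma 2.2(i). ∎

We close each $\omega\in\Omega$ into a loop by adding the step from $e_1$ to $0$, and we read its indices modulo $N+1$. The *arms* at $i$ are the walks $\eta^\pm_s=\omega_{i\pm s}-\omega_i$, $s\ge0$. For a function $H(\omega,i)\ge0$, set
$$\langle H\rangle_m=m^{d/2-1}\sum_{\omega:\ 4m\le N+1\le6m}\frac{\beta_c^{N+1}}{N+1}\sum_{i=0}^NH(\omega,i).$$

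**Lemma 2.5.** *Suppose that $H$ depends only on $\eta^-[0,a]$ and $\eta^+[0,b]$, where $1\le a+b\le3m$. Then $\langle H\rangle_m\le m^{o(1)}(\mathbf E_a\otimes\mathbf E_b)[H]$, uniformly in $H$, $a$ and $b$.*

*Proof.* The loop $(\omega_{i+s}-\omega_i)_s$ and the index $i$ determine $\omega$. So the factor $1/(N+1)$ cancels the sum over $i$, and it remains to sum over loops rooted at $0$. Such a loop consists of the two arm segments and a walk with prescribed endpoints and length in $[m,6m]$. Sum over this last walk using Lemma 2.4(i), and use $c_a\beta_c^a,\,c_b\beta_c^b\le C_0$. ∎

## 3. A criterion for slow relaxation of the length

Let $\mathcal E(f)=\frac12\sum\pi(\omega)P(\omega,\omega')(f(\omega)-f(\omega'))^2$. The spectral theorem gives
$$\tau+\frac12=\sup_f\frac{\operatorname{Cov}_\pi(N,f)^2}{\operatorname{Var}_\pi(N)\,\mathcal E(f)},\tag{3.1}$$
where $f$ ranges over bounded functions. Write $K(\omega)$ for the projection of the closed polygonal curve $\omega$.

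**Proposition 3.1.** *Let $\kappa\ge d/2-3$ and $p>0$, and consider a local family. Suppose that $S:\Omega\to\mathbb R$ satisfies*
$$\frac{c\operatorname{diam}K(\omega)}{\log(2+N(\omega))}\le e^{S(\omega)}\le1+\operatorname{diam}\omega.\tag{3.2}$$
*Suppose also that, for one fixed choice of sign, the function*
$$\nabla(\omega,i)=\max_{\omega'\in\mathcal N_i(\omega)}\big(\pm(S(\omega')-S(\omega))\big)_+$$
*satisfies $\langle1\wedge\nabla^2\rangle_m\le m^{-p+o(1)}$. Then $p^-\ge p$.*

*Proof.* Put $\iota=\kappa+1-d/2\ge-2$. Lemma 2.4, together with the contribution of the one-step walk, gives
$$Z\pi(N^j)=n^{(\iota+j)_++o(1)},\qquad j=0,1,2.\tag{3.3}$$
Fix a small $\delta>0$. Let $m_*=n^{1-10\delta}$ and $\mathcal J_a=\{\omega: m_*n^{-a\delta}\le N\le m_*n^{a\delta}\}$. Let $\chi:\mathbb R\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $[-2,2]$ and to $0$ outside $[-3,3]$. We test (3.1) with
$$f=\chi\Big(\frac{2S-\log m_*}{\delta\log n}\Big).$$

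By (3.2) and Lemma 2.2, the walks of length $k$ with $|2S-\log k|\ge\delta\log k$ have total $\beta_c^k$-weight $O(k^{-q})$ for every $q$. Every walk in $\{f\ne0\}\setminus\mathcal J_4$ or in $\{f\ne1\}\cap\mathcal J_1$ satisfies this inequality and has length at least $n^{1/3}$. These two sets therefore contribute less than any power of $n$ to the sums below. In particular, Lemma 2.4(ii) gives $Z\pi(f)\ge n^{\iota-O(\delta)}$.

If $\iota\ge0$, then $\pi(N)=n^{1+o(1)}$. If $\iota<0$, then $\pi(N)\le n^{1-15\delta}$ for small $\delta$ and large $n$. In either case $N-\pi(N)$ has constant sign on $\mathcal J_4$, and its modulus there is at least $\frac12n^{1-14\delta}$. Hence
$$Z\,|\operatorname{Cov}_\pi(N,f)|\ge n^{\iota+1-O(\delta)}.$$

By reversibility, $\mathcal E(f)$ equals the sum, without the factor $\frac12$, over pairs with $\pm(S(\omega')-S(\omega))>0$. If $\omega\notin\mathcal J_5$, then neither walk lies in $\mathcal J_4$, so these terms are negligible. The lengths in $\mathcal J_5$ are covered by $O(\log n)$ windows $4m\le N+1\le6m$, each with $m=n^{1-O(\delta)}$. Moreover $|\mathcal N_i(\omega)|$ is bounded, and $f$ is a $1$-Lipschitz function of $S$ for large $n$. Thus
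$$Z\,\mathcal E(f)\le n^{\iota-p+O(\delta)}.$$
Finally, $Z\operatorname{Var}_\pi(N)\le n^{\iota+2+o(1)}$ by (3.3). The factors of $Z$ cancel in (3.1), and we obtain $\tau+\frac12\ge n^{p-O(\delta)}$. ∎

## 4. Logarithmic capacity and the proof of Theorem 1.3

### 4.1. Escape probabilities

For compact $K\subset\mathbb C$ and $0<a<b$, let $\operatorname{Es}(K;a,b)$ be the supremum over $|z|\le a$ of the probability that planar Brownian motion from $z$ reaches radius $b$ without hitting $K$. The strong Markov property gives $\operatorname{Es}(K;a,c)\le\operatorname{Es}(K;a,b)\operatorname{Es}(K;b,c)$.

We use the value of the exponent $\zeta(2,4)$ from [12, Theorem 1.2], in its standard formulation with exit radii (see also [11]). Start three independent planar Brownian motions uniformly on the unit circle and stop them at radius $R$. Let $Y_R$ be the conditional probability, given the first two, that the third avoids both. Then
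$$\mathbf E[Y_R^4]=R^{-2\zeta+o(1)},\qquad\zeta=\frac{(5+\sqrt{97})^2-4}{96}.\tag{4.1}$$

**Lemma 4.1.** *Let $\vartheta\in(0,\frac14)$. For every sufficiently large integer $M$ there is $j_0$ such that the following holds for $j>j_0$. Let $K$ be the union of the projections of two independent uniform walks of length $M^{2j}-M^{2j-2}$, started from any two points of modulus at most $M^{j-1+\vartheta}$. Then*
$$\mathbf E\big[\operatorname{Es}(K;M^{j-1},M^j)^4\big]\le M^{-2\zeta(1-3\vartheta)}.$$

*Proof.* Rescale space by $M^{-j}$, and put $\varepsilon=M^{\vartheta-1}$ and $\varrho=M^{-\vartheta}$. Let $K_B$ be the union of the two limiting Brownian paths, with the same starting points. Both paths reach radius $\varrho$, except with probability $Ce^{-c/\varrho^2}$.

From a point of modulus at most $\varepsilon$, the hitting law of the circle of radius $2\varepsilon$ is at most three times the uniform law. Discard the parts of all paths before they hit this circle. Then (4.1) gives, for large $M$,
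$$\mathbf E\big[\operatorname{Es}(K_B;\varepsilon,\tfrac12)^4\big]\le3^6\,\mathbf E\big[Y^4_{\varrho/(2\varepsilon)}\big]+Ce^{-c/\varrho^2}\le\tfrac12M^{-2\zeta(1-3\vartheta)}.$$

Keep $M$ fixed, and couple the rescaled walks so that their increments converge uniformly to the Brownian increments as $j\to\infty$. A test particle that hits $K_B$ before radius $\frac12$ is then at distance $o(1)$ from a connected subset of $K$ whose diameter has a positive limit. By the Beurling estimate [11], it hits $K$ before radius $1$ with probability $1-o(1)$. So $\operatorname{Es}(K;\varepsilon,1)\le\operatorname{Es}(K_B;\varepsilon,\frac12)+o(1)$ almost surely, uniformly in the starting points. Bounded convergence completes the proof. ∎

**Proposition 4.2.** *Let $K$ be the union of the projections of two independent walks with law $\mathbf P_m$. For fixed $a>0$,*
$$\mathbf E\big[\operatorname{Es}(K;a,\sqrt m)^4\big]\le m^{-\zeta+o(1)}.$$

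*Proof.* Fix $\vartheta$ and a large $M$. Apply Lemma 2.3 with $\lambda=M^\vartheta$, $q=6/\vartheta$ and $q'\ge\max(2q+2,q/\vartheta)$. For large $M$, the probability that one of the two walks has at least $\vartheta J$ wild scales is at most $CM^{-5J}$.

Cut both walks at the times $M^{2j}$. Let $K_j$ be the projection of their parts between times $M^{2j-2}$ and $M^{2j}$, and put $X_j=\operatorname{Es}(K_j;M^{j-1},M^j)^4$. Taking $M^{j_0}\ge a$, we have
$$\operatorname{Es}(K;a,\sqrt m)^4\le\prod_{j_0<j\le J}X_j.$$

Suppose for a moment that the blocks are independent and uniform, and let $b=M^{-2\zeta(1-3\vartheta)}$. Let $I_j$ indicate that $j-1$ is wild for neither walk. By Lemma 4.1, the conditional mean of $X_jb^{-I_j}$ given the earlier blocks is at most $1$. Hence $\prod_jX_jb^{-I_j}$ has mean at most $1$. Returning to the true law by (2.1), we get
$$\mathbf E\big[\operatorname{Es}(K;a,\sqrt m)^4\big]\le CM^{-5J}+CA^{2J}b^{(1-2\vartheta)J}.$$
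Here $M^{2J}\asymp m$ and $\frac52>\zeta$. Letting $m\to\infty$, then $M\to\infty$, then $\vartheta\to0$ gives the claim. ∎

### 4.2. The response of capacity to a local move

We recall some facts from [15]. A compact connected set $K\subset\mathbb C$ with more than one point has logarithmic capacity in $[\frac14\operatorname{diam}K,\operatorname{diam}K]$. If $\mu_K$ is its equilibrium measure, then
$$g_K(w)=\int\log|w-u|\,\mu_K(du)-\log\operatorname{cap}K$$
is continuous and non-negative, vanishes on $K$, and is harmonic off $K$. It decreases when $K$ grows. The next lemma is a one-sided form of Hadamard's variational formula.

**Lemma 4.3.** *Let $z\in K$, and let $K'=K\cup D$, where $D$ is the closed disc of radius $r$ about $z$. Then*
$$\log\operatorname{cap}K'-\log\operatorname{cap}K\le\frac1{\log2}\Big(\sup_{|w-z|\le2r}g_K(w)\Big)^2.$$

*Proof.* Since $g_{K'}=0$ on $K$, Fubini's theorem shows that the left side equals $\int g_K\,d\mu_{K'}$. This is at most $\mu_{K'}(D)\sup_Dg_K$. The mean of $g_{K'}$ over the circle of radius $2r$ about $z$ exceeds its mean over the circle of radius $r$ by at least $\mu_{K'}(D)\log2$. The latter mean is $0$, and $g_{K'}\le g_K$. ∎

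*Proof of Theorem 1.3.* Take $S(\omega)=\log\operatorname{cap}K(\omega)$, which satisfies (3.2), and take the plus sign in $\nabla$. Write $K=K(\omega)$, and let $z$ be the projection of $\omega_i$. If $\omega'\in\mathcal N_i(\omega)$, then $K(\omega')\subset K\cup D$, with $D$ as in Lemma 4.3.

Let $4m\le N+1\le6m$. The set $K$ contains a unit segment, so $\operatorname{cap}K\ge\frac14$. Hence $g_K\le C\log m$ within distance $\sqrt m$ of $z$. Optional stopping and Lemma 4.3 give
$$\nabla(\omega,i)^2\le C(\log m)^4\operatorname{Es}(K-z;2r,\sqrt m)^4.$$
The set $K-z$ contains the projections of the first $m$ steps of both arms. By Lemma 2.5 and Proposition 4.2, $\langle\nabla^2\rangle_m\le m^{-\zeta+o(1)}$. Proposition 3.1 now gives $p^-\ge\zeta$. ∎

## 5. Riesz energy and the proof of Theorem 1.4

Define
$$I(\omega)=\min_w\sum_{i,s}\frac{w_iw_s}{1+|\omega_i-\omega_s|},$$
where $w$ ranges over probability vectors on the indices of the loop. Fix a minimizer $w$. Its potential $U(i)=\sum_sw_s/(1+|\omega_i-\omega_s|)$ satisfies the first-order conditions
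$$U(i)\ge I(\omega)\text{ for all }i,\qquad U(i)=I(\omega)\text{ if }w_i>0.\tag{5.1}$$

Let $k=N+1$. We relabel the loop so that the place of interest has index $0$, and we take indices in $(-k/2,k/2]$. Put $W(t)=\sum_{|s|\le t}w_s$. Our aim is to show that $W(t)$ is at most about $t/k$.

### 5.1. The equilibrium measure at a good scale

Fix $\theta\in(\frac12,1)$ and put $\gamma=(1+\theta)/4$, so that $\theta<2\gamma<1$.

**Definition 5.1.** Let $\alpha\in(0,1)$, and let $t$ be a positive integer with $t/\alpha\le k/8$. An index $i$ is *regular* if $1+|\omega_i-\omega_s|\ge\sqrt t\,(|i-s|/t)^{2/3}$ whenever $|i-s|\le\alpha t$. The scale $t$ is *$\alpha$-good* if:

(a) $\big||\omega_i-\omega_s|-|i-s|^{1/2}\big|\le\alpha\sqrt t$ for all $|i|,|s|\le t/\alpha$;

(b) at most $6\alpha t$ indices $|i|\le t/\alpha$ fail to be regular;

(c) $1+|\omega_s-\omega_0|\ge\sqrt t\,(|s|/t)^\gamma$ for $t/\alpha<|s|\le k/2$.

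**Lemma 5.2.** *There are $\alpha_0$ and $t_0$, depending only on $\theta$, such that if $\alpha\le\alpha_0$ and $t\ge t_0$ is $\alpha$-good, then*
$$W(t)\le\max_{l\ge1}4^{-\theta l}W(4^lt).$$

*Proof.* Suppose not. Let $v$ be the measure on $\mathbb R$ with mass $w_s/W(t)$ at $s/t$. Then
$$v[-1,1]=1,\qquad v[-u,u]\le4u^\theta\quad(u\ge1).\tag{5.2}$$
We show that spreading out the mass on $[-t,t]$ would lower the energy.

**Step 1: a density for the spread mass.** We find a bounded, piecewise continuous probability density $\rho$ on some interval $[-T,T]$, depending only on $\theta$, such that
$$h(u):=(1+|u|)^{-1/2}-\int|u-y|^{-1/2}\rho(y)\,dy$$
satisfies $h\ge\frac12$ on $[-1,1]$ and $\int h_-\,dv\le\frac18$. Here $h_-$ is the negative part.

Start from the probability density $\rho_b(y)\propto(b^2+y^2)^{-3/4}$, a Hardy–Littlewood–Sobolev optimizer [13]. The substitutions $y=b\tan\phi$ and $u=b\tan\psi$ give
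$$\int|u-y|^{-1/2}\rho_b(y)\,dy=(b^2+u^2)^{-1/4}.$$
For $b\ge100$, the corresponding function $h_b$ is at least $0.6$ on $[-1,1]$, non-negative on $[-b,b]$, and at least $-|u|^{-3/2}$ everywhere. By (5.2), we can fix $b$ so that $\int(h_b)_-\,dv\le\frac1{16}$.

Obtain $\rho$ by redistributing uniformly over $[-T,T]$ the mass of $\rho_b$ outside this interval, which is $O(T^{-1/2})$. Then $h\ge h_b-C/T$ everywhere. Also $\int|y|\rho(y)\,dy\le CT^{1/2}$, so $|h(u)|\le CT^{1/2}|u|^{-3/2}$ for $|u|>2T$. By (5.2), $\int h_-\,dv\le\frac1{16}+CT^{\theta-1}$. A large $T$ therefore works.

**Step 2: comparison on the loop.** Let $w'$ be the normalized restriction of $w$ to $[-t,t]$. Let $w''$ be the probability vector proportional to $\rho(i/t)$ on the regular indices and zero elsewhere. Set
$$\varphi(s/t)=\sqrt t\sum_i\frac{w'_i-w''_i}{1+|\omega_i-\omega_s|}.$$
By (5.1), $\sum_i(w_i'-w_i'')U(i)\le0$. Equivalently, $\int\varphi\,dv\le0$.

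Take $T'$ much larger than $T$, and $\alpha\le1/T'$. By (a), both $w'$ and $w''$ live on indices with $|\omega_i-\omega_0|\le2\sqrt{Tt}$. For $u=s/t$ with $|u|>T'$, (a) and (c) give $1+|\omega_s-\omega_0|\ge\frac12\sqrt t\,|u|^\gamma$. Hence $|\varphi(u)|\le C\sqrt T|u|^{-2\gamma}$. As $\theta<2\gamma$, we can fix $T'$ so that $\int_{|u|>T'}|\varphi|\,dv\le\frac18$.

Now let $|u|\le T'$. By (a), the part of $\varphi(u)$ coming from $w'$ is at least $((1+|u|)^{1/2}+\alpha+t^{-1/2})^{-1}$. By (b), $w_i''\le(1+o(1))\rho(i/t)/t$, where $o(1)$ refers to $\alpha+1/t\to0$. The part coming from $w''$ has three kinds of terms:

- The term $i=s$ contributes $O(t^{-1/2})$.
- The terms $0<|i-s|\le\alpha t$ contribute $O(\alpha^{1/3})$, by regularity.
- In the other terms, $|\omega_i-\omega_s|\ge(1-\sqrt\alpha)|i-s|^{1/2}$ by (a). They contribute at most $\int|u-y|^{-1/2}\rho(y)\,dy+o(1)$.

Thus $\varphi\ge h-o(1)$ uniformly on $[-T',T']$. It follows that $\int\varphi\,dv\ge\frac12-\frac18-\frac18-o(1)>0$, a contradiction. ∎

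### 5.2. Most scales are good in high dimensions

**Lemma 5.3.** *For each integer $q\ge1$ there is $C_q$, not depending on $d$, such that for $d>8q+8$ and all large $k$,*
$$\sup_y\mathbf E_k\Big[\max_{k/16\le s\le k}\Big(\frac{\sqrt k}{1+|y+\eta_s|}\Big)^q\Big]\le C_q.$$

*Proof.* We first prove uniform integrability for fixed $d$. Let $k^{-1/2}\le\varepsilon\le\frac18$, $l=\lfloor\varepsilon^2k\rfloor$ and $q'=4q+4$. Suppose that $|y+\eta_s|\le\varepsilon\sqrt k$ for some $s\in[k/16,k]$. Then one of two things happens.

The first is that some $l$ consecutive steps have diameter above $\sqrt{\varepsilon k}$. By Lemma 2.2(i) and (2.1), this has probability at most $C\varepsilon^{q'/2-2}$.

The second is that $\eta$ spends at least $l$ of the times in $[k/32,k]$ in the ball $D$ of radius $2\sqrt{\varepsilon k}$ about $-y$. The mean number of such times is at most
$$C_0\sum_{s\ge k/32}\sum_{u\in D}c_s(u)\beta_c^s\le Ck^{1-q'}\sum_{u\in D}G^{*q'}(u)\le Ck\varepsilon^{q'}.$$
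So this has probability at most $C\varepsilon^{q'-2}$.

The total is $O(\varepsilon^{2q})$, which gives uniform integrability in $k$ and $y$. By Proposition 2.1(i), it now suffices to bound $\mathbf E\max_{s\ge1/16}|y+\sigma_dB_s|^{-q}$ uniformly in $y$ and $d$. The process $|y+\sigma_dB_s|^{-2q}$, $s\ge1/16$, is a supermartingale. Its mean at time $1/16$ is largest for $y=0$, and is then bounded in $d$. The maximal inequality gives the required bound. ∎

**Lemma 5.4.** *For every $\vartheta\in(0,1)$ there are $\alpha\le\alpha_0$ and $d_0$ such that the following holds for $d\ge d_0$. Let $J=\lfloor\log_4m\rfloor$. Let $E$ be the event that more than $5\vartheta J$ of the scales $t=4^j$, $0\le j\le J$, fail to be $\alpha$-good. Then $\langle\mathbf 1_E\rangle_m\le m^{-3+o(1)}$.*

*Proof.* We consider only large $t$ with $2t/\alpha\le m$, which omits boundedly many scales. By Lemma 2.5, it suffices to show that each exceptional event below has probability $O(m^{-3})$ for independent uniform arms. Steps 1 and 2 use two arms of length $m$. Step 3 uses one arm of length $3m$ at a time. All moment orders, then $\alpha$, are chosen independently of $d$, and $d_0$ is chosen last.

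**Step 1: wild scales.** By Lemma 2.3 with $M=2$, there is $\lambda=\lambda(\vartheta)$ such that each arm has at most $\vartheta J$ wild scales, except with probability $O(m^{-3})$.

**Step 2: conditions (a) and (b).** Let $\alpha'$ be the largest power of $4$ with $\alpha'\le(\alpha/(16\lambda))^2$, and put $t'=\alpha't$. *Freeze* the beginning of each arm by replacing $\eta^\pm_s$ with $\eta^\pm_{s\vee t'}-\eta^\pm_{t'}$. Let $F_j$ be the event that

- the frozen arms violate (a), with $\alpha\sqrt t/2$ on its right side, or
- more than $\alpha t$ indices with $2\alpha t<|i|\le t/\alpha$ are irregular.

This event depends only on the two blocks between times $t'$ and $\lceil2t/\alpha\rceil$. If $\log_4t'$ is wild for neither arm, then freezing moves each point by at most $\alpha\sqrt t/16$. In that case (a) and (b) hold unless $F_j$ occurs.

We bound the probability of $F_j$ when these two blocks are independent and uniform. If $i$ is irregular because of an index $s$ with $4^l\le|i-s|<4^{l+1}$, then
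$$\frac{2^l}{1+|\omega_i-\omega_s|}>\frac13\Big(\frac t{4^l}\Big)^{1/6}.$$
For large $t$ this is impossible unless $l$ is large. By Lemma 5.3 and (2.1), summed over $4^l\le\alpha t$, the index $i$ is irregular with probability at most $C_q'\alpha^{q/6}$. Here $C_q'$ does not depend on $d$. So the second part of $F_j$ has probability at most $2C_q'\alpha^{q/6-2}$.

For the first part, let $t\to\infty$. The rescaled frozen arms converge to frozen Brownian paths. The squared distance between two of their points is $\sigma_d^2$ times an average of $d$ i.i.d. continuous processes, whose mean is the unfrozen time between the points. By the uniform law of large numbers and $\sigma_d\to1$, it converges uniformly in probability to this time as $d\to\infty$. Freezing changes the time by at most $2\alpha'$, and $\sqrt{2\alpha'}<\alpha/4$. So the limiting probability of the first part tends to $0$ as $d\to\infty$.

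Choose $q$ large, then $\alpha$ small, then $d_0$ large. For $d\ge d_0$ and all large $j$, the event $F_j$ then has probability at most $A^{-4}\alpha^{16/\vartheta}$ for independent uniform blocks.

For small $\alpha$ there is an integer $L$ with $4/(\alpha\alpha')\le4^L\le\alpha^{-4}$. Scales that are congruent modulo $L$ use disjoint blocks. If at least $\vartheta J$ of the $F_j$ occur, then $u=\lceil\vartheta J/L\rceil$ of them lie in one residue class. Apply (2.1) with $2u+1$ blocks in each arm, and sum over the possible sets of scales. The probability is at most
$$C\,2^J\alpha^{16u/\vartheta}\le C\,2^J4^{-4J}=O(m^{-3}).$$

**Step 3: condition (c).** For one arm $\eta$ and $4\le4^l\le3m$, let
$$\Theta_l=\max\Big\{\frac{2^l}{1+|\eta_s|}:\ 4^l\le s\le4^{l+1}\wedge3m\Big\}.$$
Suppose that (c) fails at $t=4^j$ because of a time $s\in[4^l,4^{l+1})$ on this arm. Then $h=l-j\ge0$ satisfies
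$$4^{h+1}>1/\alpha,\qquad\Theta_l>\tfrac12\,2^{(1-2\gamma)h}.$$
Let $V_l$ count the integers $h\ge0$ with these two properties. The arm spoils at most $\sum_lV_l$ scales.

Restrict $l$ to one parity, and cut the arm at the corresponding times $4^l/2$. If the blocks are independent and uniform, Lemma 5.3 bounds the conditional $q'$-th moment of $\Theta_l$, given the walk up to time $4^l/2$, by $2^{q'}C_{q'}$ for all large $l$. Choose $q$ with $2A\cdot4^{-q\vartheta/4}\le4^{-3}$, and $q'$ with $(1-2\gamma)q'\ge2q+1$. The conditional mean of $4^{qV_l}$ is then at most
$$1+4^{q'}C_{q'}\sum_{h:\ 4^{h+1}>1/\alpha}4^{q(h+1)}\,2^{-(1-2\gamma)q'h},$$
which is at most $2$ for small $\alpha$. For the remaining small $l$, the variable $V_l$ is bounded.

By (2.1), $\mathbf E_{3m}[4^{q\sum_lV_l}]\le C(2A)^J$. So $\sum_lV_l\le\vartheta J/4$, except with probability $O(m^{-3})$. There are two parities and two arms, so (c) fails for at most $\vartheta J$ scales.

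Outside the exceptional events, at most $4\vartheta J+O(1)$ scales fail to be good. ∎

### 5.3. The response of the energy to a local move

*Proof of Theorem 1.4.* Take $S=-\log I$. Clearly $e^S\le1+\operatorname{diam}\omega$. Some coordinate of $\omega$ takes $R+1$ consecutive values, where $\operatorname{diam}K(\omega)/\sqrt2\le R\le N$. Putting equal mass on one vertex for each value gives $I\le C\log(2+R)/(1+R)$. So (3.2) holds.

Take the minus sign in $\nabla$, and let $\omega'$ arise from a local change at index $0$. Moving the mass of the indices $1,\dots,r$ to $\omega_0$ gives a probability measure on the vertices of $\omega'$. Therefore
$$\nabla\le\max_{\omega'}\frac{(I(\omega')-I(\omega))_+}{I(\omega)}\le C(1+\operatorname{diam}\omega)\,W(r)\sum_s\frac{w_s}{(1+|\omega_s-\omega_0|)^2}.\tag{5.3}$$

Work outside the event $E$ of Lemma 5.4, and assume $\operatorname{diam}\omega\le m^{1/2+\vartheta}$. By Lemmas 2.2, 2.5 and 5.4, the excluded set contributes at most $m^{-3+o(1)}$ to $\langle1\wedge\nabla^2\rangle_m$.

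Let $a_j=\max_{l\ge j}4^{-\theta l}W(4^l)$. Then $a_j\le4a_{j+1}$ for every $j$, and $a_j=a_{j+1}$ at good scales $4^j\ge t_0$, by Lemma 5.2. Since $a_{J+1}\le m^{-\theta}$, we get $a_0\le Cm^{5\vartheta-\theta}$. That is,
$$W(t)\le Cm^{5\vartheta}(t/m)^\theta,\qquad t\ge1.$$
Next, apply (c) at the largest good scale $t$ with $t/\alpha<|s|$. This gives
$$(1+|\omega_s-\omega_0|)^2\ge c\,m^{-5\vartheta}(1+|s|).$$
If there is no such scale, then $|s|\le Cm^{5\vartheta}$ and the inequality is trivial.

Summing over dyadic ranges of $|s|$, and using $\theta<1$, bounds the sum in (5.3) by $Cm^{10\vartheta-\theta}$. Hence $\nabla\le Cm^{1/2-2\theta+16\vartheta}$. Proposition 3.1 gives $p^-\ge4\theta-1-32\vartheta$. Choose $\theta$ close to $1$ and $\vartheta$ close to $0$. ∎

## 6. A growth step for ordinary walks and the proof of Theorem 1.5

In this section the walks are ordinary, and $f$ is a bounded function on $\Omega$. For a word $\omega$, let $\Gamma(\omega)$ be $1/N(\omega)$ times the sum of the squared changes of $f$ under all operations of the following two kinds:

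- swapping two adjacent letters;
- inserting a pair $e_a\bar e_a$, $1\le a\le d$, in one of the $N+1$ slots.

Each such operation is a composition of boundedly many BFACF moves near the same place. Indeed, next to a letter $u\perp v$ one inserts $v\bar v$ by the move $u\to vu\bar v$ followed by a swap. Next to a letter parallel to $v$, one first inserts a perpendicular pair, and removes it afterwards. To swap $u\bar u$, one deletes this pair and inserts $\bar uu$. Each move, with its place, is used by boundedly many operations, and the weights of the words involved are comparable. So (1.1) gives
$$\pi(\Gamma)\le C\,\mathcal E(f).\tag{6.1}$$

The *type* of a word is $\ell=(\ell_1,\dots,\ell_d)$, where $\ell_a$ counts its letters $\bar e_a$. A word in $\Omega$ then has $\ell_a+\mathbf 1\{a=1\}$ letters $e_a$. Write $f_\ell,\Gamma_\ell$ for averages over the words of type $\ell$, and $f_k,\Gamma_k$ for averages over the words of length $k$.

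**Lemma 6.1.** *For odd $k$, we have $(f_{k+2}-f_k)^2\le Ck(\Gamma_k+\Gamma_{k+2})$.*

*Proof.* First compare a type $\ell$ of length $k$ with the type $\ell'=\ell+e_a$. Put $k'=k+2$ and $q=\ell'_a$. Let $x$ be a uniform arrangement of the letters of type $\ell'$, with one letter $e_a$ omitted. For $1\le i\le k'$, let $\varphi(i)$ be the value of $f$ after $e_a$ is inserted into $x$ at position $i$. Then
$$f_{\ell'}=\mathbf E\,\frac1{k'}\sum_i\varphi(i).$$
The quantity $f^*=\mathbf E\,\frac1q\sum_{i:\,x_i=\bar e_a}\varphi(i)$ is the mean of $f$ after $e_a\bar e_a$ is inserted in a uniform slot of a uniform word of type $\ell$. So $(f^*-f_\ell)^2\le\Gamma_\ell$.

Let $Q_i$ count the letters $\bar e_a$ among $x_1,\dots,x_i$. Summation by parts gives
$$f_{\ell'}-f^*=\mathbf E\sum_{i<k'}\big(\varphi(i+1)-\varphi(i)\big)\Big(\frac{Q_i}q-\frac i{k'}\Big).$$
The variable $Q_i$ is hypergeometric, so $\mathbf E(Q_i/q-i/k')^2\le2/q$. Pairs $(x,i)$ correspond bijectively to words of type $\ell'$ with one marked letter $e_a$, and such words have at least $q$ letters $e_a$. Hence $\mathbf E\sum_i(\varphi(i+1)-\varphi(i))^2\le k'^2\Gamma_{\ell'}/q$. By the Cauchy–Schwarz inequality,
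$$(f_{\ell'}-f_\ell)^2\le Ck^3(\ell'_a)^{-2}(\Gamma_\ell+\Gamma_{\ell'}).\tag{6.2}$$

Given the length, the law of the type is proportional to $\prod_a1/(\ell_a!\,(\ell_a+\mathbf 1\{a=1\})!)$. Efron's theorem [8] states that independent log-concave variables, conditioned on their sum, are stochastically increasing in that sum. So the types $\ell$ and $\ell'$ at lengths $k$ and $k+2$ can be coupled with $\ell'=\ell+e_a$ for a random $a$.

By Chernoff's bound and the local limit theorem, $\min_b\ell'_b\ge k/(4d)$ except with probability $Ce^{-ck}$. Thus $\mathbf E[k^3(\ell_a')^{-2}]\le Ck$. Take square roots in (6.2), average over the coupling, and apply the Cauchy–Schwarz inequality once more. ∎

*Proof of Theorem 1.5.* All sums run over odd $k$. Put $\pi_k=\pi(N=k)$ and
$$T_k=\pi\big((N-\pi(N))\mathbf 1\{N>k\}\big)\ge0.$$
Then $\operatorname{Cov}_\pi(N,f)=\sum_kT_k(f_{k+2}-f_k)$ and $\operatorname{Var}_\pi(N)=2\sum_kT_k$. By the local limit theorem, $\pi_k\asymp\pi_1k^{\kappa-d/2}e^{-k/n}$. Lemma 6.1 and (6.1) give
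$$\operatorname{Cov}_\pi(N,f)^2\le C\,\mathcal E(f)\sum_k\frac{kT_k^2}{\pi_k}.$$

We claim that $T_k\le Cn(n+k)\pi_k$. If $\kappa\le d/2$ or $k\ge n$, this follows from $T_k\le\sum_{j>k}j\pi_j$. Otherwise it follows from $T_k\le\pi(N)\,\pi(N\le k)\le Cnk\pi_k$. Therefore
$$\sum_{k\le n}\frac{kT_k^2}{\pi_k}\le Cn^3\sum_kT_k,\qquad\sum_{k>n}\frac{kT_k^2}{\pi_k}\le Cn^2\sum_{k>n}k^3\pi_k\le Cn^5\,\pi(n<N\le2n).$$
The events $\{n<N\le2n\}$ and $\{3n<N\le4n\}$ have comparable probabilities, so $\operatorname{Var}_\pi(N)\ge cn^2\pi(n<N\le2n)$. Both sums are thus at most $Cn^3\operatorname{Var}_\pi(N)$, and (3.1) gives $\tau\le Cn^3$. The remaining assertions follow from Theorems 1.3 and 1.4. ∎

## 7. Open problems

**Problem 7.1.** Show that $p^-=p^+$ for the BFACF algorithm. Is the common value strictly less than $3$ in every fixed dimension covered here?

**Problem 7.2.** Extend the upper bound of Theorem 1.5 to self-avoiding walks with $d\ge5$.

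**Problem 7.3.** Decide whether the exponent exceeds $4\nu$ for self-avoiding walks in dimensions $2$, $3$ and $4$. Lemma 4.3 is deterministic and remains available there.
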